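\documentclass[aps,pre,amsmath,amssymb,amsfonts,floatfix,twocolumn]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bphi}{\bar\phi}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\smallskip\noindent{\it #1} - }

\begin{document}

\title{Comment on the $d\log d$ law for amorphous packings of hyperspheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In Ref.~\cite{Za06} Zamponi compared the compression data of Skoge et
al.~\cite{SDST06}, for hard spheres in dimension $d\le 6$, with a replica
theory of the glass transition. He found them consistent with the
prediction \cite{PZ06,PZ10} that the densest amorphous packing, or
{\it random close packing}, has packing fraction
$2^d\phi_{RCP}\sim d\log d$ for large $d$. The prediction has competitors on
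both sides. The same data fit a law linear in $d$ \cite{SDST06}, while
Torquato and Stillinger conjectured that disordered packings can make
$2^d\phi$ exponentially large \cite{TS06}.

Rigorous progress has since been made on lower bounds. Campos, Jenssen,
Michelen and Sahasrabudhe constructed random packings with
$2^d\phi\sim\frac12 d\log d$ \cite{CJMS}, a density that has also been given
a replica interpretation \cite{IZ26}. Lattices reach $2^d\phi\ge cd^2$
\cite{Kl26}, and even $cd^2\log\log d$ \cite{GGS26}. The prediction is
therefore false for general packings, and an upper bound of this order must
make use of disorder. We know of no such bound for a general class of
amorphous packings. The best bound for arbitrary packings is exponentially
larger, $2^d\phi\le 1.316^d$ \cite{Zu26}.

Here we prove upper bounds of the predicted size for Euclidean hard spheres,
without replicas and without assuming an equation of state. For packings in
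which each sphere is unpredictable from the previous ones, the bound is
$d\log d$, and its constant is optimal. For all packings that have the entropy
of an ideal gas at finite resolution, it is $O(d\log^2 d)$.

There is no agreed definition of ``amorphous'' \cite{CJMS}. Following the idea
of using an order parameter \cite{TTD00}, we adopt an entropic one. The
spheres have unit diameter and lie in a periodic cube of side $\ell\ge4$ and
volume $V$. A {\it random packing} is a random list $Y=(Y_1,\dots,Y_N)$, with
$N$ fixed and $|Y_i-Y_j|\ge1$ for $i\ne j$. If $v$ is the volume of a ball of
unit radius, its reduced density is
\beq
\bphi\equiv 2^d\phi=Nv/V \ .
\eeq
An {\it image of $Y$ at resolution $\delta$} is any random list $X$, on the
same probability space, with $|X_i-Y_i|\le\delta$ for all $i$. It can be a
blurred picture of $Y$, or the initial condition of a protocol that produces
$Y$. Let $D(\xi|\GG)$ be the mean relative entropy of the conditional law of
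$\xi$ given $\GG$, with respect to the uniform law. Define
\beq\begin{split}
\psi&=\frac1{Nd}D(X_1,\dots,X_N)=\frac1{Nd}\sum_j D(X_j|X_{<j}) \ ,\\
\psi_{\rm seq}&=\frac1{Nd}\sum_j D(X_j|X_{<j},Y_{<j})\ \ge\ \psi \ .
\end{split}\eeq
Thus $\psi$ is the entropy per degree of freedom that the image lacks with
respect to the ideal gas. The second quantity measures how well the exact
positions of the earlier spheres predict the image of the next one. We call
$Y$ {\it amorphous} if it has an image with $\psi\to0$ as $d\to\infty$, and
{\it sequentially amorphous} if it has one with $\psi_{\rm seq}\to0$.

A fixed packing, such as a lattice, is not amorphous in any ordering. Its
images occupy a fraction at most $N!(v\delta^d/V)^N\le(\bphi\delta^d)^N$ of
configuration space, so $\psi\ge\log(1/\delta)-d^{-1}\log\bphi$.

Throughout, $d\to\infty$ and $\delta\log d\to0$, while $\ell\ge4$ is arbitrary
unless specified. The main case is $\delta=(\log d)^{-2}$, for which
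$\log(d\delta^2)\sim\log d$. Set $\kappa_*=(1-\log2)/2\simeq0.153$.

\head{Theorem 1}
(a) If $d\delta^2\to\infty$, every sequentially amorphous packing satisfies
\beq\label{th1}
2^d\phi\le(1+o(1))\,d\log(d\delta^2) \ .
\eeq
(b) If $\log(d\delta^2)/\log\log d\to\infty$, there are sequentially amorphous
packings, with $\ell=d$, that attain this bound.

\head{Theorem 2}
(a) If $d\delta^2\to\infty$, every amorphous packing satisfies
\beq\label{th2}
2^d\phi\le(\kappa_*^{-1}+o(1))\,d\log^2(d\delta^2) \ .
\eeq
(b) For each $\psi_0<\kappa_*$ there is a constant $C$ such that, for large
$d$, $\psi\le\psi_0$ implies $2^d\phi\le Cd\log^2(2+d\delta^2)$.

\smallskip
The upper bounds are our main results; Theorem 1(b) shows that the constant in
(\ref{th1}) cannot be lowered. Table~\ref{tab:I} compares them with earlier
work.

\begin{table}[t]
\begin{tabular}{l|c|c}
\hline
packings & lower bound & upper bound \\
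\hline
arbitrary \cite{GGS26,Zu26} & $cd^2\log\log d$ & $1.316^d$ \\
random construction \cite{CJMS} & $\frac12 d\log d$ & --- \\
sequentially amorphous & $d\log d$ & $d\log d$ \\
amorphous & $d\log d$ & $6.52\,d\log^2 d$ \\
\hline
\end{tabular}
\caption{Proved bounds on the largest value of $2^d\phi$, to leading order.
The last two rows are Theorems 1 and 2 at $\delta=(\log d)^{-2}$. The replica
prediction \cite{Za06,PZ06} is $d\log d$.}
\label{tab:I}
\end{table}

The theorems apply to two broad families of protocols.
{\it i)} Suppose that spheres are added one at a time. For each sphere the
protocol chooses a region of relative volume $e^{-o(d)}$ and draws at most
$e^{o(d)}$ uniform points in it. It keeps one and moves it by at most
$\delta$, by any rule. The kept points form an image with conditional
densities at most $e^{o(d)}/V$, so Theorem 1 applies.
{\it ii)} Suppose that the protocol sees a whole ideal gas of
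$N_0\le Ne^{o(d)}$ points, selects $N$ of them and moves each by at most
$\delta$, obtaining a packing with probability $p\ge e^{-o(Nd)}$. Given
success, the selected initial positions, listed in random order, have density
at most $\binom{N_0}{N}/p$ relative to the uniform law. Hence $\psi\to0$ and
Theorem 2 applies.

In particular, let a compression or a quench start from the ideal gas and have
mean square displacement at most $\Delta/d$, with $\Delta\ll d/\log^2d$. Half
of the spheres move by at most $(2\Delta/d)^{1/2}$, and selecting these gives
$2^d\phi=O(d\log^2(2+\Delta))$. As long as $\Delta$ is bounded, the density can
grow at most linearly, as in the law proposed in \cite{SDST06}.

The proof rests on an entropy balance. If the law of each new sphere is spread
out at the scale $\delta$, the volumes excluded by its predecessors cost at
least the second virial entropy, $\bphi/2$ per sphere. A sphere can pay at most
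about $\frac d2\log(d\delta^2)$, the logarithm of the number of cages of size
$d^{-1/2}$ in a ball of radius $\delta$.

Several tools come from earlier work. Band-limited minorants of balls go back
to Selberg and to Holt and Vaaler \cite{HV96}, and Fourier test functions for
packings to Cohn and Elkies \cite{CE03}. The negative part of the Fourier
transform of the ball, of relative size $e^{-\kappa_*d}$, controls the Kirkwood
instability \cite{FP99} and the recent uniqueness theorem of
Ref.~\cite{GJMPPS}. Compensated weights are used in Johansson's colouring
method \cite{MR02}. The subsampling in Theorem 2 is an entropic form of the
argument of Kleitman and Winston \cite{KW82}.

We start by fixing $0<\eps\le1/10$ and $0<\kappa<\kappa_*$, and setting
\beq
\eta=\eps^2/\sqrt d \ ,\qquad L=d\log(1+\delta/\eta) \ .
\eeq
Error terms $o(1)$ may depend on $\eps$, $\kappa$ and the sequence $\delta$,
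but not on $\ell$ or $N$. Let $\Theta(r)$ equal $1$ for $r\le1-2\eps/d$,
vanish for $r\ge1-\eps/d$, and be linear in between. Put
\beq
\Phi(r)=\min(1,r^{-2d}) \ ,\qquad g=(1-\eps)\Theta-\eps\Phi \ .
\eeq
We regard these as functions on the periodic cube, through the distance to the
origin. The function $g$ is a softened indicator of overlap. Its negative tail
makes the next lemma hold however many near contacts the packing has.

\head{Lemma 1}
Let $W,W'$ be independent and uniform in the ball of radius $\eta$. If
$|y|\ge1$, then
\beq\label{noise}
\E\,\frac1{1-g(y+W-W')}\le1 \ .
\eeq

\head{Proof}
Since $1-g\ge[1-(1-\eps)\Theta](1+\eps\Phi)$, we have
$(1-g)^{-1}\le1+\Theta/\eps-\eps\Phi/2$. It is thus enough to show
$\E\Theta\le\frac12\eps^2\,\E\Phi$.

Represent $y$ by its shortest vector, and write $|y|=1+s$ and
$\xi=(W-W')\cdot y/|y|$. The even moments of a coordinate of $W$ are at most
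those of a Gaussian of variance $\eta^2/d$. Hence
$\PP(\xi\le-u)\le e^{-du^2/4\eta^2}$ for $u\ge0$. Now $\Theta>0$ requires
$\xi\le-s-\eps/d$, so
\[
\E\Theta\le e^{-1/(4\eps^2)-ds/(2\eps^3)}\le e^{-1/(4\eps^2)}|y|^{-2d} \ .
\]
With probability $1/2$ we have $\xi\le0$, and then
$|y+W-W'|^2\le|y|^2+4\eta^2$. This gives
$\E\Phi\ge\frac12e^{-4\eps^4}|y|^{-2d}\ge\frac13|y|^{-2d}$. Finally,
$e^{-1/(4\eps^2)}\le\eps^2/6$. $\square$

\smallskip
Call a measure $\mu$ of mass $|\mu|\le1$ {\it spread} if it is obtained from a
measure of density at most $e^{\kappa d}/V$ by transporting mass over distances
at most $\delta+\eta$. Averages of spread measures are spread. Write
$\langle\mu,\mu'\rangle=\iint g(x-y)\mu(dx)\mu'(dy)$. The next lemma says that
no fine structure can make two independent samples of a spread measure overlap
much less often than two points of an ideal gas.

\head{Lemma 2}
Uniformly over spread measures,
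\beq\label{pairs}
\langle\mu,\mu\rangle\ge\frac vV\left[(1-9\eps)|\mu|^2-o(1)\right] \ .
\eeq

\head{Proof}
We first build a band-limited minorant of $g$. Let
$A=\lceil48d/\eps^2\rceil$ and
\[
\Pi(t)=\prod_{j=1}^A\left[\frac{\sin(At/j)}{At/j}\right]^2 \ ,\qquad
\chi=\Pi\Big/\!\int\Pi \ .
\]
The Fourier transform of $\chi$ is supported in $[-K,K]$, with
$K=2A(1+\log A)=O(d\log d)$. Keeping only the first $l$ factors gives
$\Pi^{1/2}\le l!/(A|t|)^l$ for $0\le l\le A$. Hence
\[
(1+|t|/2)^A\le\sum_{l\le A}2^{-l}\frac{(A|t|)^l}{l!}\le2\,\Pi^{-1/2} \ ,
\]
and $\Pi\le4(1+|t|)^{-A}$. Also $\Pi\ge1-\pi^2A^2t^2/18$ for $|t|\le1/A$, so
$\int\Pi\ge4/(3A)$. Therefore $\chi\le3A(1+|t|)^{-A}$, and
\[
\int|t|(1+|t|)^{2d}\chi(t)\,dt\le24/A \ .
\]
Extend $G=g-\eps\Phi$ to an even function on the line, and let $F=G*\chi$. We
have $|G'|\le(2d/\eps)\Phi$ and $\Phi(r+t)\le\Phi(r)(1+|t|)^{2d}$. Thus
$|F-G|\le48d\,\Phi/(\eps A)\le\eps\Phi$, that is,
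\beq\label{minor}
(1-\eps)\Theta-3\eps\Phi\le F\le g \ .
\eeq

Set $f(x)=F(|x|)$ on $\mathbb R^d$. Since $|F|\le\Phi$ and
$\int_{\mathbb R^d}\Phi=2v$, we have $\int|f|\le2v$. The function $F$ is even
and entire of exponential type $K$, and
$|{\rm Im}\,(z\cdot z)^{1/2}|\le|{\rm Im}\,z|$ on $\mathbb C^d$. By the
Paley--Wiener theorem, $\hat f(k)=\int f(x)e^{-ik\cdot x}dx$ vanishes for
$|k|>K$.

By (\ref{minor}), $f>0$ for $|x|\le1-2\eps/d$. Over any larger centred ball,
the integral of $f$ is at least
$[(1-\eps)(1-2\eps)-6\eps]v\ge(1-9\eps)v$. So $\hat f(0)\ge(1-9\eps)v$, and $f$
has nonnegative integral over every centred ball.

We next bound $\hat f$ from below. With $\beta=d/2-1$,
\[\begin{split}
\hat f(k)&=\int f(x)\,\Omega(|k||x|)\,dx \ ,\\
\Omega(t)&=\Gamma(\beta+1)(2/t)^\beta J_\beta(t) \ .
\end{split}\]
We use three classical facts \cite{Wa44}: $|J_\beta|\le1$; the first positive
zero $t_1$ of $J_\beta$ exceeds $\beta$; and $\Omega(t)=\prod_m(1-t^2/t_m^2)$,
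where $t_m$ are the positive zeros. On $[0,t_1]$ the function $\Omega$
decreases to zero. The region $|k||x|\le t_1$ therefore contributes a positive
superposition of integrals of $f$ over centred balls, which is nonnegative.
Beyond $t_1$,
\[
|\Omega|\le\theta\equiv\Gamma(\beta+1)(2/\beta)^\beta
=e^{-\kappa_*d+O(\log d)} \ .
\]
Hence $\hat f\ge-2v\theta$ everywhere.

The periodization of $f$ is at most $g$ on the cube, because $f\le0$ for
$|x|\ge1$. Summing over $k\in(2\pi/\ell)\mathbb Z^d$, we obtain
\beq\label{fourier}
\langle\mu,\mu\rangle\ge\frac vV\Big[(1-9\eps)|\mu|^2
-2\theta\sum_{|k|\le K}|\hat\mu(k)|^2\Big] \ .
\eeq

It remains to bound the last sum. Let $\delta'=\delta+\eta$, and let $h$ be
the Gaussian density of variance $\tau$ per coordinate. For $0<\alpha<1$ we
have $|y+u|^2\ge(1-\alpha)|y|^2-|u|^2/\alpha$. Since $\mu$ is spread, the
periodic convolution $h*\mu$ obeys
\[\begin{split}
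V\,h*\mu&\le e^{\kappa d}\int_{\mathbb R^d}\sup_{|u|\le\delta'}h(y+u)\,dy\\
&\le e^{\kappa d}(1-\alpha)^{-d/2}e^{\delta'^2/(2\alpha\tau)} \ .
\end{split}\]
Moreover $\sum_ke^{-\tau k^2/2}|\hat\mu(k)|^2=V\int h*\mu\,d\mu$. The choice
$\tau=\delta'/(K\sqrt\alpha)$ gives
\[
\sum_{|k|\le K}|\hat\mu(k)|^2\le
e^{\kappa d}(1-\alpha)^{-d/2}e^{K\delta'/\sqrt\alpha} \ .
\]
Since $\delta\log d\to0$, we have $K\delta'=o(d)$. Letting $\alpha\to0$ slowly,
the sum is at most $e^{\kappa d+o(d)}$. As $\kappa<\kappa_*$, the last term in
the bracket of (\ref{fourier}) tends to zero. $\square$

\smallskip
We can now state the entropy balance. Given a packing $Y$ and an image $X$, let
$W_1,\dots,W_N$ be uniform in the ball of radius $\eta$, independent of each
other and of $(X,Y)$. Put $Z_j=Y_j+W_j$, let $\FF_j$ be generated by
$(X_i,Z_i)_{i\le j}$, and define
\beq
c=\frac1N\sum_jD(X_j|\FF_{j-1}) \ .
\eeq

\head{Proposition}
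If $1-c/(\kappa d)$ is bounded below by a positive constant, then
\beq\label{balance}
(1-9\eps)\Big(1-\frac c{\kappa d}\Big)\bphi\le(2+o(1))(L+\kappa d) \ .
\eeq

\head{Proof}
Let $p_j/V$ be the conditional density of $X_j$ given $\FF_{j-1}$, and let
$I_j$ be the indicator of $p_j(X_j)\le e^{\kappa d}$. Define
\[
\nu_j(\cdot)=\PP(I_j=1,\ Z_j\in\cdot\,|\FF_{j-1}) \ ,\quad
\mu=\frac1N\sum_j\nu_j \ .
\]
These random measures are spread. Put $q_j=\E I_j$ and $q=\E|\mu|$. Since
$p\log p\ge-1/e$, the positive part of $\log p_j(X_j)$ has mean at most
$D(X_j|\FF_{j-1})+1$. Markov's inequality gives
\beq\label{q}
q\ge1-(c+1)/(\kappa d) \ .
\eeq
Consider the $\FF_{j-1}$-measurable weights
\beq
w_j(x)=\prod_{i<j}\frac{1-I_i\,g(x-Z_i)}{1-(g*\nu_i)(x)} \ .
\eeq
All factors are positive, since $g\le1-\eps$, and each has conditional mean
one. So $\E w_j(x)=1$ for every $x$. We bound $\E[I_j\log w_j(Z_j)]$ from above
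and from below.

For the upper bound, note that $Z_j$ is uniform in a ball of radius $\eta$
contained in the ball of radius $\delta+\eta$ around $X_j$. The density of
$\nu_j$ is therefore at most $e^{L+\kappa d}/V$, and
$\E[I_jw_j(Z_j)]=\E\int w_j\,d\nu_j\le e^{L+\kappa d}$. Jensen's inequality,
conditionally on $I_j=1$, yields
\beq\label{up}
\E[I_j\log w_j(Z_j)]\le q_j(L+\kappa d)+1/e \ .
\eeq

For the lower bound, $-\log(1-x)\ge x$ gives
\beq\label{low}
\E[I_j\log w_j(Z_j)]\ge\E[I_jR_j]+\sum_{i<j}\E\langle\nu_i,\nu_j\rangle \ ,
\eeq
where $R_j=\sum_{i<j}I_i\log[1-g(Z_j-Z_i)]$. We claim that
$\E[I_jR_j]\ge-1$. Let $\GG_i$ be generated by $X$, $Y$ and $W_1,\dots,W_i$, so
that $I_i$ is $\GG_{i-1}$-measurable. For $i<j$, let $u_{ij}$ be the average of
$\log[1-g(Z_j-Z_i)]$ over $W_j$ alone; it is $\GG_i$-measurable. As
$|Y_j-Y_i|\ge1$, Jensen's inequality and Lemma 1 give
$\E[e^{-u_{ij}}|\GG_{i-1}]\le1$. Thus $\bar R_j=\sum_{i<j}I_iu_{ij}$ satisfies
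$\E e^{-\bar R_j}\le1$, and
\[
\E[I_jR_j]=\E[I_j\bar R_j]\ge-\E e^{-\bar R_j}\ge-1 \ .
\]

Finally, $\langle\nu_j,\nu_j\rangle\le1$ implies
\[
\sum_{i<j}\langle\nu_i,\nu_j\rangle\ge
\frac{N^2}2\langle\mu,\mu\rangle-\frac N2 \ ,
\]
where the sum is now over both indices. Average (\ref{up}) and (\ref{low}) over
$j$, and use Lemma 2 with $\E|\mu|^2\ge q^2$. The result is
\[
\frac{\bphi}2\left[(1-9\eps)q^2-o(1)\right]\le q(L+\kappa d)+2 \ .
\]
Dividing by $q$ and using (\ref{q}) gives (\ref{balance}). $\square$

\head{Proof of Theorem 1(a)}
The $W_i$ are independent of $(X,Y)$, and conditioning on less information
decreases $D$. Hence $c\le d\psi_{\rm seq}=o(d)$. For fixed $\eps$,
$L=\frac d2\log(d\delta^2)+O(d)$. Insert this in (\ref{balance}), and let
$\eps\to0$ after $d\to\infty$. $\square$

\head{Proof of Theorem 2}
Here the exact positions of some spheres may reveal the images of the others.
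We show that a small random subset reveals little. Relabel the spheres by an
independent uniform permutation. By convexity $\psi$ does not increase, and the
spheres become exchangeable.

Take as reference the law under which the $X_i$ are independent and uniform,
and each $Z_i$ is independently uniform within distance $\delta+\eta$ of $X_i$.
Given $X$, the true density of $Z_1,\dots,Z_j$ relative to this law is at most
$e^{jL}$. So $(X,Z_1,\dots,Z_j)$ has relative entropy at most $Nd\psi+jL$. By
exchangeability, subadditivity of entropy and the chain rule,
\[\begin{split}
(N-j)\,D(X_{j+1}|\FF_j)&\le D(X_{j+1},\dots,X_N|\FF_j)\\
&\le Nd\psi+jL \ .
\end{split}\]
The first $\lfloor sN\rfloor$ spheres therefore form a packing with
\beq\label{sub}
c\le\frac{d\psi+sL/2}{1-s} \ .
\eeq
We may assume $\bphi\ge1$. Then $N\ge V/v$ exceeds every power of $d$, and for
the values of $s$ below this packing has reduced density $(1+o(1))s\bphi$.

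For (a), take $s=\kappa d/L$, which tends to zero. Then
$c/(\kappa d)\le\frac12+o(1)$, and (\ref{balance}) gives
$(1-9\eps)\bphi\le(4+o(1))L^2/(\kappa d)$. Letting $\eps\to0$ and
$\kappa\to\kappa_*$ proves (\ref{th2}).

For (b), fix $\eps=1/10$ and $\kappa\in(\psi_0,\kappa_*)$. Choose $s_0\in(0,1)$
so small that $(\psi_0+s_0/2)/(1-s_0)<\kappa$, and take $s=s_0d/(L+d)$. By
(\ref{sub}) the Proposition applies. It gives
$\bphi=O((L+d)^2/d)=O(d\log^2(2+d\delta^2))$. $\square$

\smallskip
To attain (\ref{th1}) we fill the cube behind a moving front. A new sphere then
has to avoid only half of its eventual neighbours, which gains a factor two
over uniform filling. Growth from a front is an old way of building amorphous
packings \cite{Be72}, and the gain is analogous to spatial coupling in coding
theory \cite{KRU11}. The control of intersections of balls follows the codegree
estimates of \cite{CJMS}.

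\head{Proof of Theorem 1(b)}
Take $\ell=d$ and
\[
r=10\sqrt{\frac{\log d}d} \ ,\quad \gamma=d^{-12} \ ,\quad
H=d\log\frac\delta{2r} \ .
\]
By hypothesis, $H\sim\frac d2\log(d\delta^2)$ and $H\le d\log d$. Cut the
region $0\le x_1<d-1$ into consecutive slabs $S_1,S_2,\dots$ of width $1/d$ and
volume $U=V/d^2$. The remaining layer stays empty. We fill the slabs in order,
with
\[
n=\lfloor2(1-d^{-1/4})HU/v\rfloor
\]
spheres each. The final density is $\bphi\sim2H$, as required.

Let $B_x(t)$ be the open ball of radius $t$ around $x$, and $B_x=B_x(1)$. We
keep a weight $\lambda(x)$, initially $1$, and write $\lambda(E)=\int_E\lambda$.
While filling a slab $S$, draw the next centre $y$ from the law $\sigma$ of
density $\lambda/\lambda(S)$ on $S$. Put $b(x)=\sigma(B_x)$. For $x$ in $S$ or
in a later slab, update
\beq\label{update}
\lambda(x)\ \longrightarrow\ \lambda(x)\,\frac{{\bf 1}\{y\notin B_x\}}{1-b(x)} \ ,
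\eeq
and leave $\lambda$ unchanged elsewhere. The centres form a packing, and
$\lambda(x)$ is a martingale for every $x$.

Stop the process as soon as one of the inequalities
\beq\label{stop}
\lambda(S_m)\ge(1-d^{-2})U \ ,\quad \lambda(E)\le|E|+d^{-2}a_E
\eeq
fails. Here $m$ is arbitrary, $|E|$ is the volume, and $E$ ranges over three
families:
{\it i)} $B_x\cap S_m$, with $a_E=v$;
{\it ii)} $B_x\cap B_{x'}$ for $|x-x'|\ge r$, with $a_E=\gamma v$;
{\it iii)} $B_x(\delta)$, with $a_E=\delta^dv$.
A set of type {\it ii)} lies in a ball of radius $(1-r^2/4)^{1/2}$. So
$|E|\le a_E$ in all cases, and $\lambda(E)\le2a_E$ before stopping. In
particular $b\le4v/U$, which is smaller than any power of $d$.

We first bound the weight. The slabs that update $\lambda(x)$ extend at most
$1/d$ beyond $x$, and the empty layer prevents wrapping around the cube. At
most $d+2$ of them meet $B_x$, in a total volume at most
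$(\frac12+d^{-1/2})v$. By (\ref{update}) and (\ref{stop}), up to and including
the stopping step,
\beq\label{cap}
\log\lambda(x)\le\frac{nv}U\left[\frac12+O(d^{-1/2})\right]\le H \ .
\eeq
Hence $\lambda(B_x(r))\le2^{-d}\delta^dv\le\gamma a_E$ for every $x$ and every
$E$ in the three families.

Next we show that stopping is unlikely. Fix $E$. An increment of $\lambda(E)$
is at most $10a_Ev/U\le d^{-10}a_E$, and its conditional variance is at most
\[
2\iint_{E\times E}\lambda(x)\lambda(x')\,\sigma(B_x\cap B_{x'})\,dx\,dx'
\le48\gamma a_E^2\frac vU \ .
\]
Here we used $\sigma(B_x\cap B_{x'})\le4\gamma v/U$ for $|x-x'|\ge r$, and the
bounds on $b$ and $\lambda(B_x(r))$ for closer pairs. Only $O(d)$ slabs affect
$E$, so the variances add up to $O(dH\gamma)a_E^2\le d^{-9}a_E^2$.

Freedman's inequality \cite{Fr75} states that a martingale with increments at
most $R$ and total conditional variance at most $\Sigma$ ever rises by $t$ with
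probability at most $\exp[-t^2/(2\Sigma+2Rt/3)]$. So $\lambda(E)$ exceeds
$|E|+\frac12d^{-2}a_E$ with probability at most $e^{-d^5/9}$. Apply this to an
$e^{-d^2}$-net of the parameters $x,x'$ of each family, which has $e^{O(d^3)}$
elements. Passing to the net changes $\lambda(E)$ and $|E|$ by
$O(d\,e^{H-d^2}v)=o(d^{-2}a_E)$, by (\ref{cap}) and $a_E\ge d^{-d/2}v$. The
second inequality in (\ref{stop}) thus fails with probability $o(1)$.

For the first inequality, an increment of $\lambda(S_m)$ is the difference
between $\int_{B_y\cap S_m}\lambda/(1-b)$ and its conditional mean, or zero. It
is therefore at most $3v$ in absolute value. There are at most $2HV/v$ steps.
By Kolmogorov's maximal inequality and a union bound over the slabs, the
failure probability is $O(Hd^{10}v/V)=o(1)$.

The event $\mathcal S$ that the process never stops thus has probability
$1-o(1)$, and we condition on it. Let $X_j$ be $Y_j$ plus an independent
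uniform vector of the ball of radius $\delta$. Without the conditioning, the
density of $X_j$ given $Y_{<j}$ is $\sigma(B_x(\delta))/(\delta^dv)\le4d^2/V$.
Conditioning multiplies this bound by at most $1/\PP(\mathcal S|Y_{<j})$, whose
mean given $\mathcal S$ is at most $1/\PP(\mathcal S)$. By Jensen's inequality,
\[
d\,\psi_{\rm seq}\le\log(4d^2)-\log\PP(\mathcal S) \ ,
\]
so $\psi_{\rm seq}\to0$. $\square$

\smallskip
The law $2^d\phi\sim d\log d$ defended in \cite{Za06} is therefore exact,
including its constant, for sequentially amorphous packings. For all amorphous
packings it holds up to a factor $O(\log d)$. Theorem 2 also constrains the
scenario of \cite{TS06}. Disorder is defined there by the decay of the pair
correlation, so the conjecture itself is not contradicted. However, if
$2^d\phi\gg d\log^2d$, then every image must lack at least $\kappa_*-o(1)$ of
entropy per degree of freedom.

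We have not closed the logarithmic gap in Theorem 2. It arises because Lemma 2
tolerates a density contrast of only $e^{\kappa_*d}$, which limits the subsample
to a fraction of order $1/\log d$. We also need $\delta\log d\to0$, and our
results are asymptotic, so they do not test the finite-$d$ values of
\cite{Za06}. Finally, the packings of Theorem 1(b) are not claimed to be jammed
or to be equilibrium glass states. Whether Euclidean hard spheres have a
Kauzmann transition at this density is a separate question, which these bounds
do not decide.

\end{document}
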